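\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Entire solutions of the planar plasma equation]{Entire solutions of the planar plasma equation:\\ spikes, two-ended solutions and periodic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire solutions of $-\Delta w=[w]_+^p$ in $\R^2$, $p>1$, with no integral bound. We prove that a nonconstant solution which is bounded from above is either a Dancer--Yan spike or has two linear ends. In the second case it is symmetric about a line and decreases away from it. We then classify the periodic solutions with two critical points per period. Up to symmetries they form a single curve, parametrized by the ratio of the two critical values, which joins the one-dimensional solution to the spike. We also show that the spikes are the only nonconstant entire solutions of finite Morse index.
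\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain, $p\in(1,+\infty)$ and $I>0$. The free boundary problem
\[
-\Delta {\rm v}=[{\rm v}]_+^p\ \text{ in }\Omega,\qquad {\rm v}=\gamma\ \text{ on }\pa\Omega,\qquad \int_\Omega[{\rm v}]_+^p=I,
\]
with unknowns $({\rm v},\gamma)$, is a standard model for the equilibrium of a plasma in a Tokamak (\cite{BB}). For large currents it leads to the singularly perturbed equation
\begin{equation}\label{sp}
-\eps_n^2\Delta v_n=[v_n-1]_+^p\ \text{ in }\Omega,\qquad \eps_n\to0 .
\end{equation}
Dancer and Yan (\cite{DY}) constructed solutions of \eqref{sp} with finitely many spikes. Bartolucci, Jevnikar, Wei and Wu (\cite{BJWW}) classified the singular limits under two integral bounds, the first of which is
\begin{equation}\label{H1}
\eps_n^{-2}\int_\Omega[v_n-1]_+^{p-1}\le C .
\end{equation}
This analysis depends on knowing the blow-up limits, which solve
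\begin{equation}\label{eq}
-\Delta w=[w]_+^p\quad\text{in }\R^2 .
\end{equation}

Equation \eqref{eq} is invariant under rigid motions and under $\mathcal R_tw(z)=t^{\frac2{p-1}}w(tz)$, $t>0$. Let $\phi$ be the positive solution of $-\Delta\phi=\phi^p$ in the unit disk with zero boundary values. Put $w^*=\phi$ for $|z|\le1$ and $w^*=\phi'(1)\log|z|$ for $|z|\ge1$. We call the translates of $\mathcal R_tw^*$ \emph{spikes}. The following result is \cite[Proposition 2.2]{BJWW}, and is based on the method of Chen and Li (\cite{CL}).

\begin{thmA}
A nonconstant solution of \eqref{eq} with finite mass $\int_{\R^2}[w]_+^p$ is a spike.
\end{thmA}

The mass need not be finite. An example is $w(x,y)=U(y)$, where $-U''=[U]_+^p$, $U(0)=1$ and $U'(0)=0$. The description of the solutions of infinite mass is posed as an open problem in \cite[Section 1.1]{BJWW}.

We address this problem for solutions which are bounded from above. This is the property that a blow-up at a maximum point has when no integral bound is assumed. It is equivalent to the boundedness of $\nabla w$, that is, of the magnetic field (see Lemma \ref{lip}). All solutions are of class $C^2$.

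\begin{theorem}\label{thm1}
Let $p>1$ and let $w$ be a nonconstant solution of \eqref{eq} which is bounded from above. Then:
\begin{itemize}
\item[either] {\rm (A) [Spike]} $w$ is a spike;
\item[or] {\rm (B) [Two ends]} there is $a>0$ such that, after a rigid motion,
\[
w(x,-y)=w(x,y),\qquad w_y<0\ \text{ for }y>0,\qquad \sup_{\R^2}\big|w+a|y|\big|<\infty ,
\]
and $\nabla w\to(0,\mp a)$ as $y\to\pm\infty$, uniformly in $x$. In this case the plasma region $\{w>0\}$ lies in a strip, and $\int_{B_R}[w]_+^p=4aR+o(R)$ as $R\to\infty$.
\end{itemize}
\end{theorem}

Nothing is assumed about the plasma region or about the behavior at infinity. The theorem rules out, for instance, three rows of spikes issuing from a point, two parallel rows, a half row, a bent row, and any sparse infinite collection of spikes.

The one-dimensional solution is not the only solution with two ends. It is the endpoint of a curve of periodic solutions, which we determine completely.

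\begin{theorem}\label{thm2}
Let $p>1$.
\begin{itemize}
\item[(i)] For every $\mu\in(-\infty,1)$ there are $L_\mu>0$ and a solution $w_\mu$ of type {\rm (B)} which is even and $2L_\mu$-periodic in $x$ and satisfies
\[
\pa_xw_\mu<0\ \text{ for }0<x<L_\mu,\qquad w_\mu(0,0)=1,\qquad w_\mu(L_\mu,0)=\mu .
\]
\item[(ii)] Let $w$ be a solution of \eqref{eq} which is bounded from above, is invariant under a nonzero translation, and has exactly two critical points modulo this translation. Then, up to a rigid motion, $w=\mathcal R_tw_\mu$ for a unique pair $(t,\mu)$.
\item[(iii)] The map $\mu\mapsto w_\mu$ is continuous in $C^2_{\rm loc}(\R^2)$. Moreover $w_\mu\to U(y)$ as $\mu\to1$, and $w_\mu$ converges to the spike with maximum $1$ at the origin as $\mu\to-\infty$.
\end{itemize}
\end{theorem}

For $\mu>0$ the plasma region of $w_\mu$ is a wavy band. It pinches at $\mu=0$, and for $\mu<0$ it is a row of disjoint islands. Statement (ii) is global: it assumes no reflection symmetry, no prescribed period and no closeness to a known solution.

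Our last result needs no growth assumption.

\begin{corollary}\label{cor}
A nonconstant solution of \eqref{eq} has finite Morse index if and only if it is a spike.
\end{corollary}

Here is what these results say about \eqref{sp}. Suppose that $v_n(x_n)=\sup_\Omega v_n>1$, put $r_n=\eps_n(v_n(x_n)-1)^{-\frac{p-1}2}$, and assume that $\dist(x_n,\pa\Omega)/r_n\to\infty$. Along a subsequence,
\[
\frac{v_n(x_n+r_nz)-1}{v_n(x_n)-1}
\]
converges to a solution of \eqref{eq} with maximum $1$. By Theorem \ref{thm1} the limit is a spike or has two ends. The second alternative is excluded by \eqref{H1} (see Lemma \ref{unst}), and it is equally excluded by a bound on the Morse indices of $v_n$.

\medskip

The closest earlier result concerns the Liouville equation. Eremenko, Gui, Li and Xu (\cite{EGLX}) proved that its entire solutions which are bounded from above are radial or belong to the explicit family of Stuart (\cite{St}). Their proof uses the representation of solutions by meromorphic functions, which has no analogue for \eqref{eq}. For $\Delta u-u+u^p=0$, Dancer (\cite{Da}) found periodic solutions by bifurcation, and Gui, Malchiodi and Xu (\cite{GMX}) proved axial symmetry under a decay assumption. Periodic rows of vortex patches were computed by Saffman and Szeto (\cite{SS}). The geometric model for these results is the theory of Delaunay surfaces (\cite{KKS}).

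To prove Theorem \ref{thm1} we write $(w_x-iw_y)^2$ as a constant plus a Beurling transform. The constant vanishes for the spikes, and otherwise it gives the direction and the slope of the ends. The final step is a standard use of moving planes in an unbounded domain (see \cite{BCN}).

To prove Theorem \ref{thm2}(ii) we use as coordinates the angle of $\nabla w$ and the $P$-function of Payne and Modica (\cite{Mo}). This is a variant of the classical hodograph method; the equation for the angle also appears in \cite{HN}. In these coordinates, two solutions with different periods and slopes are defined on the same rectangle, and their difference solves a linear equation whose adjoint has explicit solutions. Comparing solutions at points with the same value and gradient is an idea that we take from G\'alvez and Mira (\cite{GM}). It was recently used to prove uniqueness for the Lane--Emden problem in convex planar domains (\cite{BCDT,CLPZZ}). Our count of nodal domains is in the spirit of \cite{DGP}.

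\subsection{Open problems and conjectures.}
Our classification is not complete. We do not prove that a solution with two ends is periodic, and we do not exclude periodic solutions with several different maxima in each period.

\smallskip
{\bf Conjecture.} {\it Up to rigid motions and scaling, every solution of type {\rm (B)} is $U(y)$ or one of the $w_\mu$.}
\smallskip

Apart from Corollary \ref{cor}, we have no result on solutions which are not bounded from above.

\medskip
Section \ref{s2} contains the gradient bound and the representation formula. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{s3}. The hodograph is studied in Section \ref{s4}, and Theorem \ref{thm2} is proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

We write $z=x+iy$, $f(t)=[t]_+^p$ and $F(t)=[t]_+^{p+1}/(p+1)$. Since $p>1$, solutions are of class $C^3$. Subsequences are not relabelled.

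\subsection{Some standard facts}
By the Harnack inequality, a sequence of solutions on expanding disks, which is uniformly bounded from above and is bounded at the origin, has a subsequence converging in $C^2_{\rm loc}(\R^2)$.

We use the Hartman--Wintner theorem (\cite{HW}) in the following form. Let $u\not\equiv0$ solve $\Delta u+b\cdot\nabla u+cu=0$ in a planar domain, with $b,c$ locally bounded, and let $u(0)=0$. Then
\begin{equation}\label{hw}
u=h+o(|z|^n),\qquad \nabla u=\nabla h+o(|z|^{n-1}),
\end{equation}
for a nonzero homogeneous harmonic polynomial $h$ of degree $n\ge1$. In particular, a solution of \eqref{eq} is determined by its Cauchy data on a segment.

A solution $w$ is \emph{stable} in an open set $\omega$ if $\int f'(w)\varphi^2\le\int|\nabla\varphi|^2$ for all $\varphi\in C^1_c(\omega)$. This holds if $-\Delta-f'(w)$ has a positive supersolution in $\omega$, and it is preserved under locally uniform limits. A solution which is stable in $\R^2$ is constant. Indeed, logarithmic cutoffs give $f'(w)\equiv0$, so $w$ is harmonic and nonpositive. For the same reason, a nonconstant solution is positive somewhere.

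\subsection{A gradient bound}
In the rest of this section $w$ is a nonconstant solution with $M=\sup w<\infty$, and $d(z)=\dist(z,\{w\ge0\})$.

\begin{lemma}\label{lip}
There is $C=C(p,M)$ such that $|\nabla w|\le C$. Consequently $[w]_-\le Cd$, and
\begin{equation}\label{lin}
\int_{B_R(z)}F(w)\le C\int_{B_R(z)}f(w)\le C^2R\qquad\text{for all }z\text{ and }R .
\end{equation}
\end{lemma}

\begin{proof}
The function $M-w$ is nonnegative and has bounded Laplacian. The Harnack inequality and the interior gradient estimate give $|w|+|\nabla w|\le C$ on $\{d\le2\}$.

If $d=d(z)>2$, then $-w$ is positive and harmonic in $B_d(z)$. This disk contains a point $z'$ with $|z'-z|=d-1$ and $d(z')=1$. Hence $|w(z)|\le2d\,|w(z')|\le Cd$, and $|\nabla w(z)|\le2|w(z)|/d\le C$.

Finally, \eqref{lin} follows from $F(w)\le Mf(w)$ and the divergence theorem, after enlarging $C$.
\end{proof}

Conversely, if $\nabla w$ is bounded, then $\int_{B_1(z)}f(w)$ is bounded uniformly in $z$, and so $w$ is bounded from above.

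\subsection{A representation formula}

\begin{lemma}\label{rep}
There is a constant $\kappa\in\mathbb C$ such that
\begin{equation}\label{hopf}
(w_x-iw_y)^2=\kappa+E(z),\qquad E(z):=\frac2\pi\,{\rm p.v.}\!\int_{\R^2}\frac{F(w(\zeta))}{(z-\zeta)^2}\,dA(\zeta).
\end{equation}
Moreover $|E(z)|\le C/d(z)$ whenever $d(z)>0$.
\end{lemma}

\begin{proof}
The function $F(w)$ is Lipschitz. By \eqref{lin}, the region $|\zeta-z|\ge r$ contributes at most $C/r$ to the integral. Thus $E$ is well defined and bounded, and it satisfies the stated estimate.

Since $E$ is $-2$ times the Beurling transform of $F(w)$, we have $\pa_{\bar z}E=-2\pa_zF(w)$. Also
\[
\pa_{\bar z}(4w_z^2)=2w_z\Delta w=-2\pa_zF(w).
\]
Hence $4w_z^2-E$ is a bounded entire function, and so it is constant.
\end{proof}

\section{The proofs of Theorem \ref{thm1} and Corollary \ref{cor}}\label{s3}

Let $w$ be as in Theorem \ref{thm1} and let $\kappa$ be given by \eqref{hopf}.

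\subsection{If $\kappa=0$ the mass is finite}
Put $\nu=f(w)\,dA$ and
\[
N(R)=\int\min\Big\{1,\frac{R^2}{|\zeta|^2}\Big\}\,d\nu=2R^2\int_R^\infty\frac{\nu(B_r)}{r^3}\,dr .
\]
This is finite by \eqref{lin}. Write $E=E_1+E_2$, where $E_1$ is the contribution of $B_{4R}$. On $B_{2R}$ we have $|E_2|\le CN(R)/R^2$. The Beurling transform is of weak type $(1,1)$ (see \cite[Chapter II]{Ste}), so Kolmogorov's inequality gives
\[
\int_{B_{2R}}|E_1|^{1/2}\le CR\Big(\int_{B_{4R}}F(w)\Big)^{1/2}\le CR\,N(R)^{1/2}.
\]
Now $|\nabla w|=|E|^{1/2}$ because $\kappa=0$. Applying the divergence theorem on $B_r$ and averaging over $R<r<2R$, we obtain
\[
\nu(B_R)\le\frac1R\int_{B_{2R}}|\nabla w|\le CN(R)^{1/2}\qquad\text{for all }R>0 .
\]
Since $N(r)\le(r/R)^2N(R)$ for $r\ge R$, it follows that
\[
N(R)\le2CR^2\int_R^\infty\frac rR\,N(R)^{1/2}\,\frac{dr}{r^3}=2CN(R)^{1/2}.
\]
Hence $N(R)\le4C^2$ for all $R$. The mass is finite, and (A) holds by Theorem A.

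\subsection{If $\kappa\ne0$ the plasma lies in a strip}
After a rotation, $\kappa=-a^2$ with $a>0$. By Lemmas \ref{lip} and \ref{rep} there is $T\ge2$ such that, on $\{w\le-T\}$,
\begin{equation}\label{far}
|E|\le\frac C{|w|}\le\frac{a^2}2,\qquad w_x-iw_y=\pm i\sqrt{a^2-E},\qquad |\nabla w\pm(0,a)|\le\frac C{|w|}\le\frac a2 .
\end{equation}
Here the root is the principal one and the sign is locally constant. Let $U^\pm$ be the part of $\{w<-T\}$ where the sign is $\pm$.

\smallskip
{\bf Step 1: the set $\{w\ge-T\}$ does not contain arbitrarily large disks.}
Otherwise there are $z_n$ such that $w(z_n+\cdot)$ converges to a bounded entire solution. The limit is superharmonic, so it is a constant $c$ with $f(c)=0$. Thus $\nabla w(z_n)\to0$, and $F(w(z_n+\cdot))\to0$ in $C^1_{\rm loc}$. The tails of the integral in \eqref{hopf} are uniformly small, so $E(z_n)\to0$. This contradicts $\kappa\ne0$.

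\smallskip
{\bf Step 2: the two ends.}
Suppose that $U^+\neq\emptyset$. By \eqref{far}, the level curve through a point of $U^+$ is a graph of slope at most $1$, which stays in $U^+$ and is defined for all $x$. Hence every vertical line meets $U^+$. Since $w_y\le-a/2$ in $U^+$ and $w\le M$, the intersection is an upward half-line, and $w=-T$ at its endpoint.

Therefore $U^+$ is the region above a graph of slope at most $1$. In the same way, if $U^-\ne\emptyset$, it is the region below such a graph. By Step 1 both sets are nonempty, and the vertical distance between the two graphs is bounded.

For $s\ge T$, the set $\{w=-s\}$ thus consists of two graphs $y=y^\pm(x,s)$, with
\begin{equation}\label{der}
\pa_sy^\pm=-\frac1{w_y},\qquad \pa_xy^\pm=-\frac{w_x}{w_y},\qquad 0<y^+(x,T)-y^-(x,T)\le C .
\end{equation}
The plasma region lies between $y^-(\cdot,T)$ and $y^+(\cdot,T)$.

\smallskip
{\bf Step 3: the plasma does not drift.}
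By \eqref{far} and \eqref{der},
\[
|\pa_xy^\pm|\le C/s,\qquad y^\pm(x,s)=y^\pm(x,T)\pm s/a+O(\log s).
\]
Taking $s=T+|x-x'|$ we get $|y^+(x,T)-y^+(x',T)|\le C\log(T+|x-x'|)$. Put $c(x,s)=\frac12(y^++y^-)$. Then every point $\zeta=\xi+i\eta$ of the plasma region satisfies
\begin{equation}\label{log}
|\eta-c(x,s)|\le C\log(s+|\xi-x|).
\end{equation}

To remove the logarithm we compare the two ends. Fix $(x,s)$ and translate vertically so that $c(x,s)=0$. The points $z^\pm=x+iy^\pm(x,s)$ are then complex conjugate. For $\zeta$ in the plasma region, Lemma \ref{lip} shows that both $|z^--\zeta|$ and $|z^--\bar\zeta|=|z^+-\zeta|$ are at least $(s+|\xi-x|)/C$. The integral of $F(w)$ over each vertical line is bounded, by Step 2. Using \eqref{log}, we find
\[
\big|E(z^-)-\overline{E(z^+)}\big|\le\frac2\pi\int F(w)\Big|\frac1{(z^--\zeta)^2}-\frac1{(z^--\bar\zeta)^2}\Big|\,dA
\le C\int_\R\frac{\log(s+|u|)}{(s+|u|)^3}\,du\le C\,\frac{\log s}{s^2}.
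\]
By \eqref{far}, both $w_x(z^-)-w_x(z^+)$ and $w_y(z^-)+w_y(z^+)$ are $O(s^{-2}\log s)$. So \eqref{der} gives
\[
|\pa_sc|+|\pa_xc|\le Cs^{-2}\log s\qquad\text{for all }x\in\R,\ s\ge T .
\]
The bound on $\pa_sc$ shows that $c(x,s)$ converges as $s\to\infty$, uniformly in $x$. The bound on $\pa_xc$ shows that the limit does not depend on $x$. After a vertical translation the limit is $0$.

It follows that $c(\cdot,T)$ is bounded. Hence there is $Y$ such that $w<-T$ for $|y|\ge Y$, and $w$ is bounded in every horizontal strip. In $\{|y|>Y\}$ the function $w+a|y|$ is harmonic, is bounded on the boundary, and grows at most logarithmically. It is therefore bounded. The limit of $\nabla w$ follows from \eqref{far}, and the formula for the mass then follows from the divergence theorem. Finally, since $c(x,s)\to0$ uniformly and $w$ is Lipschitz,
\begin{equation}\label{asym}
w(x,-y)-w(x,y)\to0\qquad\text{as }y\to+\infty,\text{ uniformly in }x .
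\end{equation}

\subsection{Symmetry}
For $\lambda>0$ and $y\ge\lambda$ put $u_\lambda(x,y)=w(x,2\lambda-y)-w(x,y)$. This function is bounded, vanishes on $y=\lambda$, and solves a linear equation $\Delta u_\lambda+b_\lambda u_\lambda=0$ with $b_\lambda$ bounded. It is superharmonic for $y>\max\{\lambda,Y\}$, so $u_\lambda\ge0$ when $\lambda\ge Y$. By \eqref{far} and \eqref{asym}, $u_\lambda\to2a\lambda$ as $y\to\infty$, uniformly in $x$.

Let $\lambda_0$ be the infimum of the $\lambda>0$ such that $u_{\lambda'}\ge0$ for all $\lambda'\ge\lambda$. Suppose that $\lambda_0>0$. Then there are $\lambda_n\uparrow\lambda_0$ and points $(x_n,y_n)$ with $u_{\lambda_n}(x_n,y_n)<0$. By superharmonicity we may take $\lambda_n<y_n\le Y$.

The functions $w(x_n+\cdot,\cdot)$ converge in $C^2_{\rm loc}$ to a solution $\tilde w$. The corresponding function $\tilde u_{\lambda_0}$ is nonnegative and tends to $2a\lambda_0>0$ as $y\to\infty$. So it is positive for $y>\lambda_0$, and by the Hopf lemma its $y$-derivative is positive on $y=\lambda_0$. The $C^1_{\rm loc}$ convergence now gives $u_{\lambda_n}(x_n,y_n)>0$ for large $n$, a contradiction.

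Thus $\lambda_0=0$, and $w(x,-y)\ge w(x,y)$ for $y\ge0$. The opposite inequality is proved in the same way. The Hopf lemma for $u_\lambda$ gives $w_y(x,\lambda)<0$ for every $\lambda>0$. This proves Theorem \ref{thm1}. \qed

\subsection{Instability of the solutions with two ends}

\begin{lemma}\label{unst}
Let $w$ be of type {\rm (B)}. Then $\limsup_{x\to\pm\infty}w(x,0)>0$, and $w$ is not stable in any open set which contains disks $B_{R_n}((x_n,0))$ with $R_n\to\infty$.

In particular, a nonconstant solution which is bounded from above, and is stable both in $\{x>0\}$ and in $\{y>0\}$, is a spike.
\end{lemma}

\begin{proof}
Any limit of translates $w(x_n+\cdot,\cdot)$ equals $-a|y|+O(1)$, so it is nonconstant. Hence it is positive somewhere, in particular at some point of the axis, and it is not stable in $\R^2$. This proves the first two claims. For the last one, note that for any line, one of the two half-planes contains arbitrarily large disks centered on that line.
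\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A spike has finite Morse index because $f'(w)$ is bounded and has compact support.

Conversely, a solution of finite Morse index is stable outside a compact set. Suppose that $w(z_n)\ge\delta>0$ with $|z_n|\to\infty$. We apply the doubling lemma (\cite[Lemma 5.1]{PQS}) to $[w]_+^{(p-1)/2}$ in $B_{|z_n|/2}(z_n)$. It gives points $z_n'$ and numbers $k_n\to\infty$ such that, with $r_n=w(z_n')^{-(p-1)/2}$,
\[
w(z_n')\ge\delta,\qquad B_{k_nr_n}(z_n')\subset B_{|z_n|/2}(z_n),\qquad w\le2^{\frac2{p-1}}w(z_n')\ \text{ in }B_{k_nr_n}(z_n').
\]
Then $w(z_n'+r_n\cdot)/w(z_n')$ converges to a stable entire solution which equals $1$ at the origin. This is impossible, so $\limsup_{|z|\to\infty}w\le0$. In particular $w$ is bounded from above, and by Lemma \ref{unst} it is not of type (B).
\end{proof}

\section{The hodograph of a periodic solution}\label{s4}

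Let $w$ be as in Theorem \ref{thm2}(ii). By Theorem \ref{thm1} we may assume that $w$ is of type (B) and has period $2L$ in $x$. Its two critical points are the maximum and the minimum of $w(\cdot,0)$. We denote their values by $M>m$, and note that $M>0$. The Hopf lemma for $w_y$ gives $w_{yy}<0$ on the axis.

\subsection{The hodograph map}
For $y\ge0$, away from the critical points, define $g>0$, $\theta\in[0,\pi]$ and $P$ by
\[
-\nabla w=g\,(\cos\theta,\sin\theta),\qquad P=\tfrac12g^2+F(w).
\]
Using \eqref{eq} we find
\begin{equation}\label{cr}
P_x=w_yw_{xy}-w_xw_{yy}=-g^2\theta_y,\qquad P_y=w_xw_{xy}-w_yw_{xx}=g^2\theta_x .
\end{equation}
On the axis $P_x=-w_xw_{yy}$ has the sign of $w_x$. So $P$ is strictly monotone between the critical points, and $P_m:=F(m)<P_M:=F(M)$. We call $\Theta=(\theta,P)$ the \emph{hodograph map}, and $\mathfrak p=(\frac\pi2,\frac{a^2}2)$ the \emph{pole} of $w$.

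\begin{lemma}\label{diffeo}
We have $P_m<a^2/2<P_M$. The map $\Theta$ is a $C^2$ diffeomorphism from $(\R/2L\mathbb Z)\times[0,\infty)$, with the two critical points removed, onto $\big([0,\pi]\times(P_m,P_M)\big)\setminus\{\mathfrak p\}$.
\end{lemma}

\begin{proof}
We add the point $y=+\infty$ to the open half-cylinder. In the coordinate $e^{i\pi z/L}$ this gives a disk $D$. Near the added point $w$ is harmonic, so $\theta+i\log g$ is holomorphic there and extends across it. It is not constant, since $w_x\not\equiv0$. Hence $\Theta$ extends to the added point with value $\mathfrak p$ and with positive local degree.

At any other point $z_0\in D$, \eqref{cr} gives ${\rm div}(g^2\nabla\theta)=0$, and $\theta$ is not constant. By \eqref{hw} and \eqref{cr},
\[
\theta-\theta(z_0)+i\,\frac{P-P(z_0)}{g(z_0)^2}=c\,(z-z_0)^n+o(|z-z_0|^n),\qquad c\ne0,\quad n\ge1 .
\]
So the local degree is $n$, and $n=1$ exactly when the Jacobian $g^2|\nabla\theta|^2$ does not vanish at $z_0$. In particular $\Theta$ is an open map on $D$.

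Let $R=(0,\pi)\times(P_m,P_M)$. The two open arcs of the axis between the critical points are mapped bijectively onto the sides $\theta=0$ and $\theta=\pi$ of $R$. Near the critical points, $P$ is close to $P_M$ or to $P_m$. Therefore the image of the circle $\{y=\eps\}$ approaches $\pa R$ as $\eps\to0$, and it goes around $R$ once.

All local degrees are positive. Hence each point of $R$ has exactly one preimage in $D$, of local degree one, and points outside $\overline R$ have none. By openness, points of $\pa R$ have none either. Finally, at the regular points of the axis $P_x\neq0$, so the Jacobian does not vanish there.
\end{proof}

Put $W=w\circ\Theta^{-1}$. This function has the following properties.
\begin{itemize}
\item $W_\theta=0$ for $\theta=0$ and $\theta=\pi$, because $w$ is even in $y$.
\item $W\to M$ as $P\to P_M$, and $W\to m$ as $P\to P_m$, uniformly in $\theta$.
\item Near $\mathfrak p$ it is harmonic in the variables $(\theta,\log\sqrt{2P})$ and tends to $-\infty$. By B\^ocher's theorem it has a logarithmic pole there.
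\end{itemize}
Set $G(t,P)=\sqrt{2(P-F(t))}$, so that $g=G(W,P)$. The function $W(0,\cdot)$ gives $w_x$ in terms of $w$ along the decreasing arc of the axis. Since $w_y=0$ there, uniqueness for the Cauchy problem shows that
\begin{equation}\label{det}
W(0,\cdot)\ \text{ determines }w\text{ up to a horizontal translation.}
\end{equation}

\subsection{The equation for a difference}
By \eqref{cr}, the form $|\nabla\varphi|^2\,dx\,dy$ equals $(g^{-2}\varphi_\theta^2+g^2\varphi_P^2)\,d\theta\,dP$. Taking $\varphi=w$ we get $dx\,dy=(g^{-4}W_\theta^2+W_P^2)\,d\theta\,dP$. Thus \eqref{eq} becomes
\[
(g^{-2}W_\theta)_\theta+(g^2W_P)_P+f(W)\,(g^{-4}W_\theta^2+W_P^2)=0 .
\]
We divide by $g$ and use $gg_\theta=-f(W)W_\theta$ and $gg_P=1-f(W)W_P$. The terms containing $f$ cancel, and we obtain
\begin{equation}\label{hod}
(g^{-3}W_\theta)_\theta+(gW_P)_P+g^{-1}W_P=0 .
\end{equation}

Now let $w_1,w_2$ be two such solutions with the same $M$ and the same $m$. Their periods and slopes may differ. Put $J=W_1-W_2$ and
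\[
A=\int_{W_2}^{W_1}G\,dt,\qquad K=\int_{W_2}^{W_1}G^{-1}dt,\qquad B=\int_{W_2}^{W_1}G^{-3}dt .
\]
Write $[\,\cdot\,]$ for the value at $w_1$ minus the value at $w_2$. Then
\[
B_\theta=[g^{-3}W_\theta],\qquad A_P=[gW_P]+K,\qquad K_P=[g^{-1}W_P]-B .
\]
So \eqref{hod} gives $A_{PP}+B_{\theta\theta}+B=0$. We have $A=\alpha J$ and $B=\beta J$, where $\alpha,\beta>0$ are the averages of $G$ and $G^{-3}$ between $W_2$ and $W_1$. They are of class $C^2$, and
\begin{equation}\label{key}
\mathcal LJ:=(\alpha J)_{PP}+(\beta J)_{\theta\theta}+\beta J=0 .
\end{equation}

If the poles of $w_1$ and $w_2$ differ, then $J\to-\infty$ at the first and $J\to+\infty$ at the second. If they coincide, then either $J\to\pm\infty$ there, or $J$ extends smoothly and \eqref{key} holds across that point. We call \emph{poles of $J$} the points where $|J|\to\infty$.

Let $Q$ be the rectangle $[0,\frac\pi2]\times(P_m,P_M)$ with the poles of $J$ removed. Its \emph{sides} are $S_0=\{\theta=0\}$ and $S_1=\{\theta=\frac\pi2\}$, and its \emph{ends} are $P=P_m$ and $P=P_M$. A \emph{nodal domain} is a component of $\{J\ne0\}\cap Q$. A punctured neighborhood of each pole lies in a single nodal domain, which we call \emph{polar}.

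\begin{lemma}\label{sides}
Every nodal domain meets $S_1$. If $w_1$ and $w_2$ are even in $x$, with a maximum at the origin, then every nodal domain which is not polar also meets $S_0$.
\end{lemma}

\begin{proof}
Polar domains meet $S_1$. Let $N$ be a nodal domain which is not polar, and say $J>0$ in $N$. Choose smooth convex functions $\psi_\eps$ such that
\[
\psi_\eps(t)=0\ \text{ for }t\le\eps,\qquad \psi_\eps(t)\to[t]_+\ \text{ uniformly},\qquad |\psi_\eps(t)-t\psi_\eps'(t)|\le2\eps .
\]
Let $u_\eps=\psi_\eps(J)$ in $N$ and $u_\eps=0$ elsewhere. Then $u_\eps\in C^2$, it vanishes near the poles, and by \eqref{key}
\[
\mathcal Lu_\eps=\psi_\eps''(J)(\alpha J_P^2+\beta J_\theta^2)+(\alpha_{PP}+\beta_{\theta\theta}+\beta)\big(\psi_\eps(J)-J\psi_\eps'(J)\big)\quad\text{in }N .
\]
Hence $\mathcal Lu_\eps\ge-C\eps$ as long as $P$ stays in a compact subset of $(P_m,P_M)$.

Suppose that $N$ does not meet $S_1$, and put $\chi=\cos\theta$. Then $u_\eps$ vanishes near $S_1$, while $(\beta u_\eps)_\theta=0$ on $S_0$. Two integrations by parts give
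\[
\int_0^{\pi/2}\big((\beta u_\eps)_{\theta\theta}+\beta u_\eps\big)\chi\,d\theta=0 .
\]
Therefore $\frac{d^2}{dP^2}\int_0^{\pi/2}\alpha u_\eps\chi\,d\theta\ge-C\eps$. Letting $\eps\to0$, we see that
\[
\sigma(P)=\int_0^{\pi/2}\alpha J\,\mathbf 1_N\,\chi\,d\theta
\]
is convex. It is nonnegative. It tends to $0$ at both ends, since $J\to0$ there and $\alpha$ is bounded. So $\sigma\equiv0$, which is absurd.

If both solutions are even in $x$, then $W_i(\pi-\theta,P)=W_i(\theta,P)$, and so $(\beta u_\eps)_\theta=0$ on $S_1$. If $N$ did not meet $S_0$, the same argument with $\chi=\sin\theta$ would give a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{s5}

\subsection{Symmetry}
Let $w$ be as in Section \ref{s4}, with a maximum at the origin. Take $w_1=w$ and $w_2(x,y)=w(-x,y)$. Then $W_2(\theta,P)=W_1(\pi-\theta,P)$, so $J=0$ on $S_1$. By Lemma \ref{sides} there are no nodal domains, and by \eqref{det} $w$ is even in $x$. Its second critical point is therefore $(L,0)$.

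On the half-lines $\{0\}\times(0,\infty)$ and $\{L\}\times(0,\infty)$ we have $\theta=\frac\pi2$. By Lemma \ref{diffeo}, $P$ is strictly monotone along each of them. It goes from $P_M$ to $a^2/2$ on the first, and from $P_m$ to $a^2/2$ on the second. On both, $w$ is decreasing. Hence
\begin{equation}\label{mono}
W(\tfrac\pi2,\cdot)\ \text{ is decreasing on }(P_m,\tfrac{a^2}2)\ \text{ and increasing on }(\tfrac{a^2}2,P_M).
\end{equation}
The two half-lines cover $\{\theta=\frac\pi2\}$, so $w_x<0$ for $0<x<L$. The Hopf lemma for $w_x$ gives $w_{xx}(0,0)<0<w_{xx}(L,0)$. Thus the Hessian of $w$ at each critical point is diagonal and invertible.

\subsection{Uniqueness}
We prove that two solutions $w_1,w_2$ as above, with the same $M$ and the same $m$, coincide. Suppose that they do not.

\begin{lemma}\label{ends}
At each end of $Q$, there are a positive and a negative nodal domain which accumulate at that end.
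\end{lemma}

\begin{proof}
Translate each solution so that the relevant critical point is the origin. Let $c\in\{M,m\}$ be the common critical value and $H_i=D^2w_i(0)$. The matrices $H_i$ are diagonal and invertible. They have the same trace $-f(c)$, and their corresponding entries have the same signs. For small $q\in\R^2$ define
\[
z_i(q)=(\nabla w_i)^{-1}(q),\qquad V_i(q)=w_i(z_i(q)).
\]
Then $\nabla V_i(q)=H_i^{-1}q+o(|q|)$.

We first claim that there are two rays in the quadrant $\{q_1<0,\ q_2<0\}$ along which $V_1-V_2$ has opposite signs near $q=0$.

If $H_1\ne H_2$, then $V_1-V_2=\frac12q\cdot(H_1^{-1}-H_2^{-1})q+o(|q|^2)$. The two diagonal entries of $H_1^{-1}-H_2^{-1}$ have opposite signs, and the claim follows.

If $H_1=H_2=H$, we apply \eqref{hw} to $w_1-w_2$. This function is even in $x$ and in $y$, so $h$ is a nonzero multiple of ${\rm Re}\,z^n$, with $n\ge4$ even. From $\nabla w_1(z_1)=\nabla w_2(z_2)$ we get $z_2-z_1=H^{-1}\nabla h(z_1)+o(|q|^{n-1})$. Hence
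\[
V_1-V_2=h(z_1)-q\cdot(z_2-z_1)+o(|q|^n)=(1-n)\,h(H^{-1}q)+o(|q|^n).
\]
Since $h$ takes both signs in each open quadrant, the claim follows again.

We now relate $V_1-V_2$ to $J$. Fix $(\theta,P)$ close to the end, and put $e=(\cos\theta,\sin\theta)$. For $t$ between $W_1(\theta,P)$ and $W_2(\theta,P)$ let
\[
q(t)=-G(t,P)\,e,\qquad \Phi(t)=t-V_2(q(t)).
\]
Then $\Phi(W_2)=0$ and $\Phi(W_1)=(V_1-V_2)(q(W_1))$. Write $H_2={\rm diag}(h_1,h_2)$, so that $f(c)=-(h_1+h_2)$. As $(\theta,P)$ tends to the end we have, uniformly in $t$,
\[
\Phi'(t)=1+f(c)\,e\cdot H_2^{-1}e+o(1)=-\Big(\frac{h_2}{h_1}\cos^2\theta+\frac{h_1}{h_2}\sin^2\theta\Big)+o(1).
\]
This has a fixed strict sign. So, up to a fixed sign, $J$ at the point $\Theta_1(z_1(q))$ has the sign of $(V_1-V_2)(q)$. The two rays therefore give two paths in $Q$ which tend to the end, with $J>0$ on one and $J<0$ on the other.
\end{proof}

Call a nodal domain \emph{transversal} if it meets both $S_0$ and $S_1$. Such a domain contains a compact simple arc which joins the two sides and meets them only at its endpoints. This arc separates $Q$ into an upper and a lower part.

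Two distinct transversal domains cannot accumulate at the same end, because the arc of one of them separates the other from that end. By Lemma \ref{ends}, there is a non-transversal domain $N^+$ which accumulates at $P=P_M$, and a non-transversal domain $N^-$ which accumulates at $P=P_m$. By Lemma \ref{sides} both are polar.

By \eqref{det}, $J$ does not vanish identically on $S_0$. So some nodal domain $N$ meets $S_0$, and by Lemma \ref{sides} it is transversal. Let $\Gamma\subset N$ be an arc joining the two sides. Then $N^+$ lies above $\Gamma$ and $N^-$ lies below it. Consequently $J$ has two distinct poles, the polar domains are exactly $N^+$ and $N^-$, and $\Gamma$ meets $S_1$ at a point $\mathfrak q$ between the two poles.

Label the solutions so that their slopes satisfy $a_1<a_2$. On the segment $\{\frac\pi2\}\times(a_1^2/2,a_2^2/2)$, \eqref{mono} shows that $W_1$ is increasing and $W_2$ is decreasing. So $J$ is increasing there. Since $J(\mathfrak q)\ne0$, the function $J$ keeps its sign along $S_1$ from $\mathfrak q$ to one of the two poles. Hence $N$ is polar. This is impossible, because $N$ is transversal and $N^\pm$ are not.

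We have shown that $w$ is determined by $(M,m)$ up to rigid motions. A unique scaling makes $M=1$, and then $m$ becomes $\mu=m/M<1$. So (ii) will follow from (i).

\subsection{Existence}
Fix $\mu<1$ and $Y\ge1$. Functions on $[0,\pi]\times[0,\infty)$ are extended to $\R^2$ so as to be even in both variables and $2\pi$-periodic in $x$. We call such a function \emph{monotone} if it is nonincreasing in $x$ and in $y$ on $[0,\pi]\times[0,\infty)$.

Let $\rho\ge0$ be bounded and supported in $|y|\le Y$. Define
\[
\varphi_\rho(z)=-\frac1{2\pi}\int_{[-\pi,\pi]\times\R}\log\Big|\sin\frac{z-\zeta}2\Big|\,\rho(\zeta)\,dA(\zeta)+{\rm const},\qquad \varphi_\rho(0)=0 .
\]
Then $-\Delta\varphi_\rho=\rho$ and $\nabla\varphi_\rho$ is bounded. The derivatives of the kernel are integrable on the cylinder, apart from a multiple of ${\rm sign}({\rm Im}(z-\zeta))$ in the $y$-derivative. Since $\rho$ is even in $y$, it follows that, with $C$ independent of $Y$,
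\begin{equation}\label{ker}
|\pa_x\varphi_\rho|\le C\|\rho\|_\infty,\qquad |\pa_y\varphi_\rho|\le C(1+|y|)\|\rho\|_\infty .
\end{equation}
Suppose that $\rho$ is monotone and is not independent of $x$. The maximum principle for the derivatives then gives $\pa_x\varphi_\rho<0$ for $0<x<\pi$, and $\pa_y\varphi_\rho<0$ for $y>0$.

Let $\mathcal K$ be the closed convex set of monotone $v\in C^1([0,\pi]\times[0,Y])$ with $v(0,0)=1$ and $v(\pi,0)=\mu$. Put $\rho_0=(1+\cos x)[1-|y|]_+$. For $s\in[0,1]$ and $v\in\mathcal K$ define
\[
\rho=(1-s)f(v)\mathbf 1_{\{|y|\le Y\}}+s\rho_0,\qquad \Lambda=\frac{1-\mu}{|\varphi_\rho(\pi,0)|},\qquad T_sv=1+\Lambda\varphi_\rho .
\]
Here $0\le\rho\le2$, $\rho$ is monotone, and $\rho(0,0)>\rho(\pi,0)$. So $T_s$ maps $\mathcal K$ into itself. Bounded subsets of $\mathcal K$ are precompact in $C^0$, and $|\varphi_\rho(\pi,0)|$ is continuous and positive on their $C^0$ closures. By the $W^{2,q}$ estimates, $(s,v)\mapsto T_sv$ is completely continuous.

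Let $v=T_sv$ be a fixed point, extended to $\R^2$ as $1+\Lambda\varphi_\rho$. We claim that
\begin{equation}\label{apr}
C^{-1}\le\Lambda\le C,
\end{equation}
with $C$ independent of $s$ and $Y$, and locally uniform in $\mu$. The lower bound follows from \eqref{ker}.

Suppose that $\Lambda_n\to\infty$ for a sequence of fixed points $v_n$, with $\mu_n$ bounded. Since $|\varphi_\rho(\pi,0)|\ge s|\varphi_{\rho_0}(\pi,0)|$, we have $s_n\Lambda_n\le C$, and so $s_n\to0$. The functions $w_n(z)=v_n(z/\sqrt{\Lambda_n})$ satisfy $w_n\le w_n(0)=1$ and
\[
-\Delta w_n=(1-s_n)f(w_n)+s_n\rho_0(z/\sqrt{\Lambda_n})\qquad\text{for }|z|<\sqrt{\Lambda_n}.
\]
They converge in $C^1_{\rm loc}$ to a solution $w$ of \eqref{eq} with maximum $w(0)=1$, and $w$ is bounded from below on the $x$-axis.

Since $\rho_0$ is monotone, $-\pa_xw_n$ and $-\pa_yw_n$ are positive supersolutions of $-\Delta-(1-s_n)f'(w_n)$ in the half-disks where $x>0$ and $y>0$, respectively. Hence $w$ is stable in $\{x>0\}$ and in $\{y>0\}$. By Lemma \ref{unst} it is a spike. But a spike tends to $-\infty$ along the $x$-axis. This contradiction proves \eqref{apr}.

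By \eqref{ker} and \eqref{apr}, the fixed points are bounded in $C^1([0,\pi]\times[0,Y])$. The map $T_1$ is constant. By the homotopy invariance of the fixed point index on $\mathcal K$ (\cite[Theorem 11.1]{Am}), $T_0$ has a fixed point $v$.

It remains to remove the truncation. By \eqref{ker} and \eqref{apr}, $v\ge\frac12$ in a neighborhood of the origin which does not depend on $Y$. So the average $\bar v(y)$ of $v$ over $x\in[0,\pi]$ satisfies
\[
\bar v'(y)=-\frac\Lambda\pi\int_0^y\!\!\int_0^\pi\rho\le-C^{-1}\qquad\text{for }y\ge1 .
\]
Also $v\le\bar v+C$ by \eqref{ker}. Hence $v<0$ for $|y|\ge Y_0$, where $Y_0$ does not depend on $Y$.

Choosing $Y>Y_0$, we obtain $-\Delta v=\Lambda f(v)$ in $\R^2$. The function $w_\mu(z)=v(z/\sqrt\Lambda)$ has the properties stated in (i), with $L_\mu=\pi\sqrt\Lambda$. This proves (i) and (ii).

\subsection{The curve of solutions and its endpoints}
By Lemma \ref{lip}, the $w_\mu$ are uniformly Lipschitz, and they form a precompact family in $C^2_{\rm loc}(\R^2)$.

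Let $\mu_n\to\mu\in(-\infty,1)$. By \eqref{apr}, along a subsequence $L_{\mu_n}\to L\in(0,\infty)$. Any limit of $w_{\mu_n}$ is even and $2L$-periodic in $x$, is nonincreasing in $x$ on $[0,L]$, and takes the values $1$ and $\mu$ at $(0,0)$ and $(L,0)$. By the strong maximum principle it has exactly two critical points per period. By (ii) it equals $w_\mu$.

If $\mu_n\to1$, any limit satisfies $w=1$ and $w_y=0$ on the axis. Hence it equals $U(y)$.

If $\mu_n\to-\infty$, then $L_{\mu_n}\to\infty$ by the Lipschitz bound. The signs of $\pa_xw_{\mu_n}$ and $\pa_yw_{\mu_n}$ show that any limit is stable in $\{x>0\}$ and in $\{y>0\}$. By Lemma \ref{unst} it is a spike, and it has maximum $1$ at the origin. This proves (iii). \qed

\end{document}
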